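\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Thresholds of the Driving Force]{Thresholds of the Driving Force for Uniform Gradient Bounds of Mean Curvature Flows in a Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow $V=H+A$ of graphs in a cylinder $\Omega\times\R$, $\Omega\subset\R^n$, with prescribed contact angle $\theta$. We ask how large the driving force $A$ must be for the gradient to stay bounded, so that the flow converges to a translating solution. Suppose that a ball of radius $R$ rolls inside $\Omega$. For convex $\Omega$ and a constant angle with $A\cos\theta<0$ and $\sin\theta>5/8$, the {\it optimal threshold} is $|A|R=(n-1)|\cos\theta|$ in every dimension. For {\it non-convex} $\Omega$ with boundary curvatures at least $-1/R$, we obtain a threshold valid for {\it all} constant angles. It is exactly $|A|R=1$ when $n=2$, and in general it lies between $n-1$ and $\frac54n+100$. Variable angles enter only through their Lipschitz constant.
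\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with $C^3$ boundary and outer unit normal $\nu$. Let $\theta\in C^2(\overline\Omega)$ take values in $(0,\pi)$, and let $A\in\R$. A graph over $\Omega$ which moves by the law $V=H+A$ and meets $\partial\Omega\times\R$ at the angle $\theta$ is described by
\begin{equation}\label{flow}
\left\{
\begin{array}{ll}
\displaystyle \frac{u_t}{v}=\dv\frac{Du}{v}+A, & (x,t)\in\Omega\times(0,\infty),\\[2mm]
Du\cdot\nu=v\cos\theta, & (x,t)\in\partial\Omega\times[0,\infty),
\end{array}\right.
\qquad v:=\sqrt{1+|Du|^2}.
\end{equation}
The initial value $u_0$ is smooth and satisfies the boundary condition. Classical solutions exist for all time \cite{Guan,GM}. A {\it translating solution} is one of the form $\Phi(x)+ct$. The long time behavior of $u$ depends on whether
\begin{equation}\label{bound}
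\sup_{\Omega\times[0,\infty)}|Du|<\infty .
\end{equation}

For $A=0$, this bound was proved by Huisken \cite{Hui} when $\theta\equiv\pi/2$, by Altschuler and Wu \cite{AW} on strictly convex planar domains with slowly varying angle, and by Gao, Ma, Wang and Weng \cite{GMWW} on strictly convex domains with nearly vertical angle. Casteras, Heinonen, Holopainen and de Lira \cite{CHHL} showed that it holds whenever a translating solution exists.

With a driving force, Gao, Lou and Xu \cite{GLX} proved \eqref{bound}, and deduced a trichotomy for the asymptotic behavior, in three cases: $n=2$ and the curvature of $\partial\Omega$ exceeds $|A|+\max|D\theta|$; $\Omega$ is strictly convex and $\|\cos\theta\|_{C^2}\ll1$; or $|A|\gg1$. Recently S. Gao and L. Ma \cite{GM} treated large non-constant forces. In both papers the required size of the force is not explicit. It involves third derivatives of $\partial\Omega$ and second derivatives of $\theta$, and it is not uniform as $\theta$ approaches $0$ or $\pi$. Explicit conditions were found by Jang, Kwon, Mitake and Tran \cite{JKMT} for the right angle, and by Jang \cite{Jang} for the boundary conditions $Du\cdot\nu=\phi\,v^{1-q}$ with $q>0$. The contact angle problem is the excluded case $q=0$. For stationary solutions, rolling ball and curvature criteria are classical; see Chen \cite{Chen} and the survey \cite{Sar} for $n=2$, and \cite{ACC} for convex sets.

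In this paper we determine how much force is needed in \eqref{flow}. Throughout, $R>0$ is a number such that {\it every point of $\partial\Omega$ lies on the boundary of a ball of radius $R$ contained in $\Omega$}. We write $L:=\max_{\partial\Omega}|\nabla\theta|$, where the gradient is taken along $\partial\Omega$.

\begin{theorem}[{\bf Uniform-in-time gradient bound}]\label{thm:est}
Every solution of \eqref{flow} satisfies \eqref{bound} in each of the following cases.
\begin{itemize}
\item[(i)] $n=2$, and the curvature $\kappa$ of $\partial\Omega$, which may change sign, satisfies
$$
\kappa+A\,\frac{a+\cos\theta}{1+a\cos\theta}>|\nabla\theta|\ \text{ on }\partial\Omega,\qquad a:=\sgn(A)\min\{1,|A|R\}.
$$
\item[(ii)] $\Omega$ is convex, $\theta$ is constant, and either
\begin{itemize}
\item[(a)] $|A|R>(n-1)|\cos\theta|$, $A\cos\theta\le0$ and $\sin\theta>5/8$; or
\item[(b)] $|A|R>(n+3)|\cos\theta|$.
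\end{itemize}
\item[(iii)] The principal curvatures of $\partial\Omega$ are at least $-1/R$, and
$$
|A|\ge(\alpha_0n+100)\Big(\frac1R+L\Big).
$$
Here $\alpha_0=1$ if $\sgn(A)\cos\theta\le1/2$ on $\partial\Omega$, and $\alpha_0=5/4$ otherwise.
\item[(iv)] The principal curvatures of $\partial\Omega$ are positive, $\|\cos\theta\|_{C^1(\partial\Omega)}$ is smaller than a positive constant depending only on $\Omega$, and $A$ is arbitrary.
\end{itemize}
\end{theorem}

The fraction in (i) has modulus at most $1$, so (i) contains the first case of \cite{GLX}. Parts (iv) and (iii) contain the other two. Set $I:=A|\Omega|+\int_{\partial\Omega}\cos\theta\,d\sigma$.

\begin{theorem}[{\bf Trichotomy}]\label{thm:asy}
In each case of Theorem \ref{thm:est}, problem \eqref{flow} has a translating solution $\Phi(x)+ct$, unique up to a vertical shift. Its speed $c$ is positive, zero or negative according as $I>0$, $I=0$ or $I<0$. For every solution $u$, the difference $u-\Phi-ct$ converges to a constant in $C^2(\overline\Omega)$, exponentially fast as $t\to\infty$.
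\end{theorem}

\begin{theorem}[{\bf Optimality}]\label{thm:opt}
Let $n\ge2$ and $R>0$, and let $A$ and $\theta$ be constants with $A\cos\theta<0$ and $|A|R<(n-1)|\cos\theta|$. Then there is a smooth strictly convex domain, with interior balls of radius $R$, on which \eqref{flow} has no translating solution and \eqref{bound} fails for every solution.
\end{theorem}

\begin{Rem}\rm
Theorem \ref{thm:opt} shows that the threshold in (ii)(a) is optimal for each admissible angle and each dimension. For convex planar domains, (i) gives the same threshold $|A|R>|\cos\theta|$ with no restriction on the constant angle.

For general domains, let $\Lambda_n$ be the least number such that $|A|R>\Lambda_n$ implies \eqref{bound} for all constant angles and all domains with principal curvatures at least $-1/R$. Letting $|\cos\theta|\to1$ in Theorem \ref{thm:opt}, we find
$$
\Lambda_2=1,\qquad n-1\le\Lambda_n\le\tfrac54n+100 .
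$$
If only angles with $A\cos\theta\le0$ are allowed, the threshold lies in $[n-1,n+100]$. If only convex domains are allowed, it lies in $[n-1,n+3]$. We have not been able to decide whether $\Lambda_n=n-1$ for $n\ge3$, or whether the restriction $\sin\theta>5/8$ can be removed from (ii)(a).
\end{Rem}

For $n\ge3$ we do not estimate the gradient of $u$ directly. We bound the {\it area} of a translating graph by an integral identity, which needs only two derivatives of $\partial\Omega$ and one of $\theta$. The identity comes from the Jacobi equation for $1/v$. The passage from a positive Jacobi field to an integral inequality is the familiar one of \cite{FCS}, and the boundary term is that of the capillary stability operator \cite{RS}. The test function in (ii)(b), (iii) and (iv) is the square root of a factor which is standard in capillarity (cf.\ \cite{Kor,Guan,GLX,WX}). The optimal constants in (i) and (ii)(a) require different test functions, built from the balls inscribed in $\Omega$.

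Section 2 derives Theorems \ref{thm:asy} and \ref{thm:opt}, using Theorem \ref{thm:est} and Lemma \ref{lem:osc}. These two are proved in Section 3. The change $(u,A,\theta)\mapsto(-u,-A,\pi-\theta)$ preserves the problem and all hypotheses, so {\it we assume $A\ge0$ from now on}.

\section{Asymptotic Behavior for the Solutions}

We use the comparison principle and the bound
\begin{equation}\label{ut}
|u_t|\le\max_{\overline\Omega}|u_t(\cdot,0)|
\end{equation}
from \cite[Lemma 3.1]{GLX}.

\subsection{Gradient bounds and translating solutions}
Apart from the rate, the next lemma is known \cite{GLX,CHHL,GM}.

\begin{Lem}\label{lem:equiv}
If one solution $u$ satisfies \eqref{bound}, then $u-ct$ converges exponentially in $C^2(\overline\Omega)$ to $\Phi$, for some translating solution $\Phi+ct$. Conversely, if a translating solution exists, then every solution satisfies \eqref{bound}.
\end{Lem}

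\begin{proof}
By \eqref{bound}, \eqref{ut} and parabolic regularity \cite{Lie}, the derivatives $Du$, $D^2u$ and $u_t$ are uniformly H\"older continuous and bounded for $t\ge1$. The function $w=u_t$ solves a linear homogeneous uniformly parabolic oblique derivative problem without zero order terms. Hence $\max w(\cdot,t)$ does not increase and $\min w(\cdot,t)$ does not decrease.

We claim that $\osc w(\cdot,t+1)\le\vartheta\osc w(\cdot,t)$ for some $\vartheta<1$ and all $t\ge2$. Otherwise we normalize $w$ on suitable intervals $[t_j,t_j+1]$ to take values in $[0,1]$, and pass to a limit by the Schauder estimates. The limit solves a problem of the same type and attains both $0$ and $1$ at the final time. This contradicts the strong maximum principle and the Hopf lemma.

Thus $|u_t-c|\le Ce^{-\delta t}$ for some $c$, and $u-ct$ converges exponentially in $C^0$. Interpolation gives convergence in $C^2$, and the limit yields a translating solution.

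Conversely, comparison with $\Phi+ct\pm C$ bounds $u-ct$, and Lemma \ref{lem:osc} gives \eqref{bound}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:asy}}
Existence and convergence follow from Theorem \ref{thm:est} and Lemma \ref{lem:equiv}. Two translating solutions have the same speed by comparison. They then differ by a constant, by the strong maximum principle and the Hopf lemma. Integrating the equation gives $c\int_\Omega v^{-1}dx=I$. \qed

\subsection{Proof of Theorem \ref{thm:opt}}
Here $A>0$ and $\beta:=-\cos\theta>0$. If $\Phi+ct$ is a translating solution and $G\subset\Omega$ is a Lipschitz subdomain, then integration over $G$ gives
\begin{equation}\label{flux}
\Big|\,c\int_Gv^{-1}dx-A|G|+\beta|\partial G\cap\partial\Omega|\,\Big|\le|\partial G\cap\Omega| .
\end{equation}
Let $\Omega_0$ be the $R$-neighborhood of the ray $[0,\infty)e_1$, and let $G_0=\Omega_0\cap\{x_1<\ell\}$. With $\omega_{n-1}$ the volume of the unit ball of $\R^{n-1}$,
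$$
\beta|\partial G_0\cap\partial\Omega_0|-A|G_0|-|\partial G_0\cap\Omega_0|
=\ell\,\omega_{n-1}R^{n-2}\big((n-1)\beta-AR\big)+O(1)
$$
as $\ell\to\infty$. Fix $\ell$ so that this is positive.

Let $K_\varepsilon$ be a smooth convex body with positive curvatures, within Hausdorff distance $\varepsilon$ of the convex hull of $\{0\}\cup B_{1/\varepsilon}(\varepsilon^{-2}e_1)$. Let $\Omega$ be the open $R$-neighborhood of $K_\varepsilon$. As $\varepsilon\to0$, the convex sets $G=\Omega\cap\{x_1<\ell\}$ converge to $G_0$, together with their volumes, surface areas and flat faces. So \eqref{flux} forces $c<0$ when $\varepsilon$ is small. But $\Omega$ then also contains a closed ball of radius larger than $n/A$, and \eqref{flux} for this ball forces $c>0$. Hence there is no translating solution, and Lemma \ref{lem:equiv} completes the proof. \qed

\section{A priori Bounds}

Let $\Gamma$ be the graph of $u(\cdot,t)$, with upward unit normal $N$, and let $e=e_{n+1}$. Functions and vector fields on $\overline\Omega$ are extended independently of the height. The symbols $\nabla$, $\dv$, $\Delta$ now refer to $\Gamma$, and $X^\top$ is the tangential part of $X$. We put
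$$
h:=DN|_{T\Gamma},\qquad \varphi:=\la N,e\ra=\frac1v,\qquad \xi:=\nabla\log\varphi,\qquad b:=\cos\theta,\qquad m:=n-1.
$$
Thus $\tr h=-H=A-u_t\varphi$ and $he^\top=\varphi\xi$. We write $|h|$ for the Hilbert--Schmidt norm and $\|h\|$ for the operator norm. Let $\Box=\partial_t-\Delta$, with the time derivative taken along the normal motion. The position vector $p$ and the normal satisfy
\begin{equation}\label{evol}
\Box p=AN,\qquad \Box N=|h|^2N,\qquad \Box\varphi=|h|^2\varphi .
\end{equation}

On $\partial\Gamma$ we have $\la N,\nu\ra=-b$. The unit vectors
$$
\mu:=\frac{\nu+bN}{\sin\theta},\qquad \tau:=\frac{N+b\nu}{\sin\theta}
$$
are normal to $\partial\Gamma$. The first is the outer conormal of $\Gamma$, and the second is tangent to the wall $\partial\Omega\times\R$. Let $\II=D\nu$ be the second fundamental form of the wall. Differentiating $\la N,\nu\ra=-b$ gives
\begin{equation}\label{mixed}
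h(w,\mu)=\partial_w\theta-\II(w,\tau),\qquad w\in T\partial\Gamma .
\end{equation}
Write $e=e_\partial+(\varphi/\sin\theta)\tau$ with $e_\partial\in T\partial\Gamma$. Then $e^\top=e_\partial+\varphi\cot\theta\,\mu$. Since $\II(e,\cdot)=0$ and $\partial_e\theta=0$, \eqref{mixed} yields
\begin{equation}\label{robin}
\la\xi,\mu\ra=\cot\theta\;h(\mu,\mu)+\frac{\II(\tau,\tau)-\partial_\tau\theta}{\sin\theta}.
\end{equation}
Finally, $d$ denotes the distance to $\partial\Omega$, and $\tilde d\in C^3(\overline\Omega)$ agrees with $d$ near $\partial\Omega$.

\subsection{The oscillation controls the gradient}
The following estimate uses the method of Korevaar \cite{Kor} and Guan \cite{Guan}; see also \cite[Proposition 3.1]{GM}. We include the proof because we need its last assertion.

\begin{Lem}\label{lem:osc}
Let $u$ solve \eqref{flow}, and suppose $|c|\le C_0$ and $|u-ct|\le C_0$. Then $|Du|$ is bounded in terms of $\Omega$, $A$, $\|\theta\|_{C^2}$, $\min\sin\theta$, $C_0$ and $\max|Du_0|$. If $u=\Phi+ct$, the bound does not depend on $\max|Du_0|$.
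\end{Lem}

\begin{proof}
Choose a horizontal $C^2$ field $Z$ with $Z=b\nu$ on $\partial\Omega$ and $|Z|\le\max_{\partial\Omega}|b|$. Put $g=1+\la Z,N\ra$ and
$$
\Psi=\log(g/\varphi)+k_1\tilde d+k_2(u-ct).
$$
Consider a maximum point of $\Psi$ on $\overline\Omega\times[0,T]$ with $t>0$.

On $\partial\Gamma$ we have $g=\sin^2\theta$ and $\partial_\mu\log g=\cot\theta\,h(\mu,\mu)+O(1)$. By \eqref{robin}, we can fix $k_1$ so that $\partial_\mu\Psi\le-1+Ck_2\varphi$. Hence $\varphi\ge1/(Ck_2)$ at a boundary maximum.

At an interior maximum, $\xi=\nabla\log g+X$ with $X=k_1\nabla\tilde d+k_2e^\top$. By \eqref{evol}, $\Box g=|h|^2(g-1)+O(1+|h|)$. Therefore
$$
0\le\Box\Psi\le-\frac{|h|^2}{g}+C(1+|h|+k_2)-|X|^2-2\la X,\nabla\log g\ra .
$$
Moreover $|\nabla g|\le C(1+|h|)$ and
$$
|\la\nabla g,e^\top\ra|\le C(\varphi+|he^\top|)\le C\varphi(1+|h|+k_2).
$$
If $k_2\ge2$ and $k_2\varphi\le1$, we obtain $0\le-|h|^2/2+C(1+|h|+k_2)-k_2^2/4$. This is false once $k_2$ is fixed large.

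So $\varphi$ is bounded below at any maximum point with $t>0$, and the estimate follows. For a translating solution $\Psi$ does not depend on $t$, so the maximum point can be taken with $t>0$.
\end{proof}

\subsection{Uniform $|Du|$-bounds when $\Omega\subset\R^2$}

\begin{proof}[Proof of Theorem \ref{thm:est}\,{\rm(i)}]
Suppose first that $A>0$. Put $\varrho=1/A$ and $r=\min\{R,\varrho\}$, so that $a=r/\varrho$. Let $K=\{y:B_r(y)\subset\Omega\}$. For a small $\varepsilon>0$ and $y\in K$, define
$$
F_y(x,N):=1+\frac{r^2-|x-y|^2}{\varrho^2-r^2+\varepsilon+|x-\varrho N'-y|^2},
$$
where $N'$ is the horizontal part of $N$. Every $x\in\overline\Omega$ lies within distance $r$ of $K$, so $1\le\max_{y}F_y\le C$. Consider a maximum of $F_y/\varphi$ over $(x,t,y)\in\overline\Omega\times[0,T]\times K$, and write $F=F_y$. It suffices to show that, if $t>0$, then $\varphi$ is bounded below at this point independently of $T$. So assume that $\varphi$ is small there. By \eqref{ut}, $\tr h=A+O(\varphi)$.

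{\it Case 1: $x\in\Omega$.} Here $\xi=\nabla\log F$, so $|he^\top|\le C\varphi(1+|h|)$. As $\Gamma$ is two-dimensional, it follows that $h=A\,w\otimes w+O(\varphi)$, where $w$ is a horizontal unit tangent vector. By \eqref{evol} and the chain rule, $\Box F-|h|^2F$ is a smooth function of $(x,N,h)$. Up to $O(\varphi)$, it therefore equals its value on a stationary vertical cylinder over a circle of radius $\varrho$. That value is $-(F''+A^2F)$, where primes denote arc length derivatives.

Along the circle the center $z=x-\varrho N$ is constant, and
$$
F=\frac{2\varrho\la N,y-z\ra+\varepsilon}{\varrho^2-r^2+\varepsilon+|z-y|^2},\qquad
F''+A^2F=\frac{A^2\varepsilon}{\varrho^2-r^2+\varepsilon+|z-y|^2}.
$$
The last quantity has a positive lower bound. For small $\varphi$ this contradicts $0\le\varphi\,\Box(F/\varphi)=\Box F-|h|^2F$.

{\it Case 2: $x\in\partial\Omega$.} Since $|x-y|\ge r$ and $F\ge1$, we have $F=1$ and $x-y=r\nu$. Hence
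$$
\nabla F=-\frac{2r\sin\theta}{2\varrho^2(1+ab)+\varepsilon-\varrho^2\varphi^2}\,\mu .
$$
Let $w$ be a unit tangent vector of $\partial\Gamma$. Then $\partial_wF=0$, and so
$$
0=\partial_w\varphi=\la e,w\ra h(w,w)+\varphi\cot\theta\,h(w,\mu).
$$
Here $\la e,w\ra^2=1-O(\varphi^2)$, and $h(w,\mu)$ is bounded by \eqref{mixed}. Thus $h(w,w)=O(\varphi)$ and $h(\mu,\mu)=A+O(\varphi)$. Also $\II(\tau,\tau)=\kappa+O(\varphi)$. Now \eqref{robin} gives
\begin{align*}
0\le\sin\theta\,\partial_\mu\log\frac F\varphi
&\le-\frac{Aa(1-b^2)}{1+ab}-Ab-\kappa+|\nabla\theta|+C(\varepsilon+\varphi)\\
&=-\Big(\kappa+A\frac{a+b}{1+ab}-|\nabla\theta|\Big)+C(\varepsilon+\varphi),
\end{align*}
with $C$ independent of $\varepsilon$. Taking first $\varepsilon$ and then $\varphi$ small, we reach a contradiction.

If $A=0$, take $F\equiv1$. Since $\Box\varphi\ge0$, the minimum of $\varphi$ is attained at $t=0$ or on the boundary, and the argument of Case 2 applies.
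\end{proof}

For $n=2$, hypothesis (iii) implies (i). We may therefore assume $m\ge2$ when proving (iii).

\subsection{An area bound for translating solutions}
By Lemma \ref{lem:equiv}, in the remaining cases it is enough to construct a translating solution. We do so by continuity along the angles
$$
\theta_q:=\frac\pi2+q\Big(\theta-\frac\pi2\Big),\qquad 0\le q\le1 .
$$
Let $\Gamma$ be the graph of a translating solution $\Phi+ct$ with $\Phi\in C^2(\overline\Omega)$ and angle $\theta_q$. We drop the index $q$. {\it All constants below are independent of $q$ and $\Phi$.}

First, $|c|\le C$. Indeed, $\psi=-\tilde d\cot\theta$ satisfies the boundary condition. So at a maximum or minimum point of $\Phi-\psi$, even one on $\partial\Omega$, we have $D\Phi=D\psi$ and $D^2(\Phi-\psi)$ has a sign. The equation then bounds $c$ from both sides.

Next, $\tr h=A-c\varphi$. The Codazzi equation and \eqref{evol} give
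\begin{equation}\label{jacobi}
\dv h=-c\varphi\xi,\qquad \dv\xi=-|\xi|^2-|h|^2-c\la\xi,e^\top\ra .
\end{equation}
For a positive Lipschitz function $f$ and Lipschitz tangent fields $Y,\Xi$ on $\Gamma$, define
$$
J:=|\nabla f|^2-f^2|h|^2-\la h,\nabla Y\ra+\dv\Xi ,
$$
where $\la h,\nabla Y\ra=\sum_i\la he_i,\nabla_{e_i}Y\ra$. We call $(f,Y,\Xi)$ a {\it test triple} if, for some constants $C,\delta>0$, the following hold almost everywhere.
\begin{itemize}
\item[({\bf H1})] $C^{-1}\le f\le C$, $|Y|\le C$, $|\nabla f|\le C(1+|h|)$ and $|\la\nabla f,e^\top\ra|\le C(\varphi+|he^\top|)$.
\item[({\bf H2})] On $\partial\Gamma$, $Y=f^2\cot\theta\,\mu$ and
$\displaystyle f^2\,\frac{\II(\tau,\tau)-\partial_\tau\theta}{\sin\theta}+\la\Xi,\mu\ra\ge-C\varphi$.
\item[({\bf H3})] $J\le C-\delta|h|^2$, and $J\le-\delta$ wherever $\varphi+|he^\top|\le\delta$.
\end{itemize}

\begin{Lem}\label{lem:area}
If $\Gamma$ carries a test triple, then $|\Gamma|\le C$.
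\end{Lem}

\begin{proof}
Let $U=f^2\xi-hY+\Xi$. By \eqref{jacobi},
$$
\dv U=-|f\xi-\nabla f|^2+J-cf^2\la\xi,e^\top\ra+c\varphi\la\xi,Y\ra .
$$
On $\partial\Gamma$ the terms with $h(\mu,\mu)$ cancel, by \eqref{robin} and (H2), and $\la U,\mu\ra\ge-C\varphi$. Since $\int_{\partial\Gamma}\varphi\le|\partial\Omega|$, we get
\begin{equation}\label{identity}
\int_\Gamma\big(|f\xi-\nabla f|^2-J\big)\le C-c\int_\Gamma f^2\la\xi,e^\top\ra+C\int_\Gamma\varphi|\xi| .
\end{equation}

We claim that, for some $\delta'>0$,
\begin{equation}\label{coercive}
|f\xi-\nabla f|^2-J\ge\delta'(1+|\xi|^2)-C\varphi .
\end{equation}
By (H1) and the first part of (H3), the left side is at least $\delta_1|\xi|^2-C$ for some $\delta_1>0$. This proves the claim when $|\xi|$ exceeds some constant $C_1$. It also does so when $|\xi|\le C_1$ and $\varphi\ge\delta/(1+C_1)$. In the remaining case $\varphi+|he^\top|=\varphi(1+|\xi|)\le\delta$, and the second part of (H3) applies.

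Put $\mathcal E=\int_\Gamma(1+|\xi|^2)$. As $\dv e^\top=-\varphi\tr h$, integration by parts gives
$$
\int_\Gamma f^2\la\xi,e^\top\ra=\int_{\partial\Gamma}f^2\varphi\log\varphi\,\cot\theta-\int_\Gamma\log\varphi\,\big(2f\la\nabla f,e^\top\ra-f^2\varphi\tr h\big).
$$
By (H1) and $\varphi|\log\varphi|\le\sqrt\varphi$, the modulus of this is at most
$$
C\int_{\partial\Gamma}\sqrt\varphi+C\int_\Gamma\sqrt\varphi\,(1+|\xi|)\le C|\partial\Gamma|^{1/2}+C\mathcal E^{1/2},
$$
where we used $\int_\Gamma\varphi=|\Omega|$. The divergence theorem for $(D\tilde d)^\top$ shows that $|\partial\Gamma|\le C|\Gamma|$, because $\tr h$ is bounded. Thus \eqref{identity} and \eqref{coercive} give $\mathcal E\le C+C\mathcal E^{1/2}$. Hence $|\Gamma|\le\mathcal E\le C$.
\end{proof}

\begin{Lem}\label{lem:exist}
Suppose that every translating graph with angle $\theta_q$, $0\le q\le1$, carries a test triple, with the same constants. Then \eqref{flow} has a translating solution.
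\end{Lem}

\begin{proof}
Normalize $\int_\Omega\Phi=0$. Lemma \ref{lem:area} and the Poincar\'e inequality bound $\|\Phi\|_{L^1}$. Let $\psi=(\Phi-k)_+$ and $E_k=\{\Phi>k\}$, so that $|E_k|\le C/k$. Test the equation with $\psi$, and use $|D\Phi|^2/v\ge|D\Phi|-1$ and $\int_{\partial\Omega}\psi\le\int_\Omega|D\psi|+C\int_\Omega\psi$. This gives
$$
(1-\max|b|)\int_\Omega|D\psi|\le|E_k|+C\int_\Omega\psi .
$$
For $k\ge k_0$, with $k_0$ a large constant, the Sobolev and H\"older inequalities now yield $\int_\Omega(\Phi-k)_+\le C|E_k|^{1+1/n}$. The derivative of the left side in $k$ is $-|E_k|$, so the left side vanishes for $k\ge C$. The same argument applies to $-\Phi$, and therefore $|\Phi|\le C$.

Lemma \ref{lem:osc} bounds $|D\Phi|$, and the theory of conormal problems \cite[Chapter 10]{LU} bounds $\Phi$ in a H\"older space $C^{2,\gamma}(\overline\Omega)$. So the set of those $q$ for which a translating solution exists is closed. It contains $q=0$, where $\Phi=0$ and $c=A$.

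It is also open. The linearization in $(\Phi,c)$ is an oblique derivative problem without zero order terms, and it is Fredholm of index zero on pairs with $\int_\Omega\Phi=0$. Its kernel is trivial by the strong maximum principle and the Hopf lemma, so the implicit function theorem applies. Hence $q=1$ belongs to the set.
\end{proof}

It remains to construct test triples.

\subsection{The optimal bound when $\Omega\subset\R^n$ is convex}

\begin{proof}[Proof of Theorem \ref{thm:est}\,{\rm(ii)(a)}]
The case $\cos\theta=0$ is trivial. Otherwise we dilate $\Omega$ so that
$$
A>m,\qquad R>|\cos\theta| ;
$$
this is possible because $AR>m|\cos\theta|$. For the angle $\theta_q$, put $\beta=-\cos\theta_q\in[0,R)$ and $\sigma=\sin\theta_q\ge\sin\theta>5/8$.

{\it Step 1. The triple.} The set $K=\{x\in\overline\Omega:d(x)\ge\beta\}\times\R$ is convex and has $C^3$ boundary. Let $\Pi$ be the nearest point projection onto $K$. For $p\in\Gamma$, define $\lambda\in[\sigma,1]$ by
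\begin{equation}\label{lambda}
\dist\big(p-(1-\lambda)N,K\big)^2=\lambda^2-\sigma^2 .
\end{equation}
The right side minus the left side is nonpositive at $\lambda=\sigma$. It is nonnegative at $\lambda=1$, since $\dist(p,K)\le\beta$. At each zero its derivative in $\lambda$ is at least $2(\lambda-\sqrt{\lambda^2-\sigma^2})\ge\sigma^2$. So $\lambda$ is well defined and of class $C^1$. Set
$$
y=p-(1-\lambda)N,\qquad \zeta=y-\Pi(y),\qquad f_0=\lambda-\la\zeta,N\ra\ge\frac{\sigma^2}2,\qquad \eta=-\frac{\zeta^\top}{f_0},
$$
and take
$$
f=\frac1\lambda,\qquad Y=f^2\eta,\qquad \Xi=0 .
$$
On $\partial\Gamma$ we have $\lambda=1$, $\zeta=\beta\nu$, $f_0=\sigma^2$ and $\eta=\cot\theta_q\,\mu$. Since $\II\ge0$, (H2) holds.

{\it Step 2. Computation of $J$.} In this proof $I$ denotes the identity. Put
$$
k=h-I,\qquad G=I-(1-\lambda)h,\qquad Tw=w-\la\eta,w\ra N\quad(w\in T\Gamma).
$$
Differentiating \eqref{lambda} gives $\nabla\lambda=-G\eta$, and then $Dy=TG$. As $\zeta$ is horizontal, $\la\eta,e^\top\ra=O(\varphi)$, and (H1) follows. Also
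\begin{equation}\label{Y}
\nabla\log f-h\eta=-\frac{k\eta}{\lambda}.
\end{equation}

Almost everywhere, $D(\Pi\circ y)=B\,Dy$ for a symmetric $B$ with $0\le B\le I$ and $B\zeta=0$. Indeed, take $B=D\Pi(y)$ where $y\notin K$, and $B=I$ where $y\in K$. Now differentiate the identity
$$
f_0(N+\eta)=\lambda N-\zeta=\Pi(y)-p+N ,
$$
and apply the adjoint $T^*X=X^\top-\la X,N\ra\eta$, which annihilates $N+\eta$. With $\hat B=T^*BT$, we obtain
$$
f_0\big(hw+\nabla_w\eta+\la hw,\eta\ra\eta\big)=\hat BGw+kw .
$$
Pairing with $h$ gives
$$
f_0\big(|h|^2+\la h,\nabla\eta\ra+|h\eta|^2\big)=\tr(\hat BGh)+|k|^2+\tr k .
$$
By definition, $J/f^2=|\nabla\log f-h\eta|^2-(|h|^2+\la h,\nabla\eta\ra+|h\eta|^2)$. Moreover
$$
Gh=\lambda I+(2\lambda-1)k-(1-\lambda)k^2=\frac{E^2-k^2}{4\lambda},\qquad E:=(2\lambda-1)k+2\lambda I .
$$
Combining these with \eqref{Y}, we arrive at
\begin{equation}\label{Jexact}
\frac{f_0}{f^2}J=-\tr k-\tr(kSk)-\frac{\tr(E\hat BE)}{4\lambda},\qquad
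S:=I-\frac{f_0}{\lambda^2}\,\eta\otimes\eta-\frac{\hat B}{4\lambda}.
\end{equation}

{\it Step 3. Positivity of $S$.} We have $0\le\hat B\le I$. If $\zeta=0$, this holds because $\eta=0$. Otherwise $\la Tw,\zeta\ra=-\lambda\la\eta,w\ra$ and $|\zeta|<\lambda$, so
$$
\la\hat Bw,w\ra\le|Tw|^2-\frac{\la Tw,\zeta\ra^2}{|\zeta|^2}=|w|^2+\Big(1-\frac{\lambda^2}{|\zeta|^2}\Big)\la\eta,w\ra^2\le|w|^2 .
$$
Next, $|\zeta^\top|^2=\lambda^2-\sigma^2-(\lambda-f_0)^2$, which gives
$$
f_0|\eta|^2=2\lambda-f_0-\frac{\sigma^2}{f_0}\le2(\lambda-\sigma).
$$
Since $\lambda\le1$, it follows that
$$
S\ge\frac{\lambda^2-\frac94\lambda+2\sigma}{\lambda^2}\,I\ge\Big(2\sigma-\frac54\Big)I>0 .
$$
By \eqref{Jexact}, the first part of (H3) holds.

{\it Step 4. Nearly vertical points.} Suppose $\varphi+|he^\top|\le\delta$, and let $w=e^\top/|e^\top|$. Then $kw=-w+O(\delta)$, $Ew=w+O(\delta)$ and $\la\eta,w\ra=O(\delta)$. As $S$ and $\hat B$ are nonnegative,
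$$
\tr(kSk)+\frac{\tr(E\hat BE)}{4\lambda}\ge\la Skw,kw\ra+\frac{\la\hat BEw,Ew\ra}{4\lambda}=1+O(\delta).
$$
Also $\tr k=A-n+O(\delta)$. Hence $f_0J/f^2\le m-A+O(\delta)$, which gives the second part of (H3) for small $\delta$. Lemmas \ref{lem:exist} and \ref{lem:equiv} complete the proof.
\end{proof}

\subsection{Uniform $|Du|$-bounds for general domains and angles}
In the remaining cases all principal curvatures $\kappa_i$ of $\partial\Omega$ lie in $[-1/R,1/R]$. In $\{d<R\}$ the nearest boundary point is unique, and we extend $\nu$ and $b$ to be constant along normal segments. Put
$$
r=\Big(1-\frac dR\Big)_+,\qquad \rho=r\nu,\qquad P=D\rho,\qquad s_0=\la\nu,N\ra,\qquad s=\la\rho,N\ra=rs_0 .
$$
In $\{d\ge R\}$ we set $\rho=0$, $s=0$ and $b=0$; there $P=0$ almost everywhere.

In $\{d<R\}$, $P$ is symmetric with $P\nu=\nu/R$ and $Pe=0$. Its other eigenvalues are $r\kappa_i/(1-d\kappa_i)$. So $\|P\|\le1/R$, and $P\ge0$ if $\Omega$ is convex. The nearest point map has derivative of norm at most $1/r$, so
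\begin{equation}\label{db}
r|Db|\le L\sqrt{1-b^2}.
\end{equation}
In particular $\rho$ and $b\rho$ are Lipschitz on $\overline\Omega$. From
$$
\nabla s=h\rho^\top+\big((P-I/R)(N-s_0\nu)\big)^\top,
$$
with $I$ again the identity, we get
\begin{equation}\label{ds}
|\nabla s|\le\sqrt{1-s_0^2}\,\Big(\|h\|+\frac2R\Big).
\end{equation}
If $\Omega$ is convex, $2/R$ can be replaced by $1/R$.

We take
$$
f=\sqrt g,\qquad g=1+bs,\qquad Y=b\rho^\top .
$$
Then (H1) holds, and on $\partial\Gamma$ we have $f=\sin\theta$ and $Y=f^2\cot\theta\,\mu$. Since $\la h,\nabla Y\ra=\la h,D(b\rho)\ra-bs|h|^2$,
\begin{equation}\label{Jsqrt}
J=\frac{|\nabla g|^2}{4g}-|h|^2-b\la h,P\ra-h(\rho^\top,\nabla b)+\dv\Xi .
\end{equation}
As $g\ge1-|s_0|$ and $g\ge1-|b|$, we also have
\begin{equation}\label{g}
1-s_0^2\le2g,\qquad 1-b^2\le2g .
\end{equation}

We will use the following observation. Suppose that $J\le J^*\le C-\delta|h|^2$, where $J^*$ is a continuous function of $h$ and of quantities $N,P,b,s$ ranging over a compact set. Then, by compactness, (H3) holds provided $J^*<0$ for all {\it vertical data}, meaning those with
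$$
\varphi=0,\qquad he=0,\qquad \tr h=A .
$$
For vertical data, $h$ and the tangential part of $P$ are symmetric $m\times m$ matrices acting on $\{N,e\}^\perp$.

\begin{proof}[Proof of Theorem \ref{thm:est}\,{\rm(ii)(b)}]
We may assume $\cos\theta\ne0$, and dilate so that $R=|\cos\theta|$. Then $A>m+4$, and $|b|/R\le1$ for all angles $\theta_q$. Take $\Xi=0$, so that (H2) holds. Let $h_1,\dots,h_n$ be the eigenvalues of $h$, and put $x=\|h\|$. By \eqref{ds}, \eqref{Jsqrt} and \eqref{g},
$$
J\le J^*:=\tfrac12(x+1)^2+\sum_i\big(|h_i|-h_i^2\big).
$$
For vertical data we discard the zero eigenvalue belonging to $e$. One of the other $m$ eigenvalues has modulus $x$. For the remaining $m-1$ we use $|h_i|-h_i^2\le1-|h_i|$; their moduli sum to at least $A-x$. Therefore
$$
J^*\le\tfrac12(x+1)^2+x-x^2+(m-1)-(A-x)\le m+4-A<0 .
$$
So (H3) holds, and Lemmas \ref{lem:exist} and \ref{lem:equiv} apply.
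\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}\,{\rm(iii)}]
Dilate so that $1/R+L=1$. The hypotheses then hold for all $\theta_q$, with $L$ as an upper bound for $|\nabla\theta_q|$. Take
$$
\Xi=\omega\rho^\top,\qquad \omega=\frac{1+b}{\max\{1+b,\,1-s\}} .
$$
On $\partial\Gamma$ we have $s=-b$, $\omega=1$ and $\la\Xi,\mu\ra=\sin\theta$. Since $\II(\tau,\tau)-\partial_\tau\theta\ge-1$, (H2) holds.

{\it Step 1. A majorant of $J$.} By \eqref{db}, \eqref{ds} and \eqref{g},
$$
\frac{|\nabla g|^2}{4g}\le\tfrac12(\|h\|+2)^2,\qquad |h(\rho^\top,\nabla b)|\le\|h\| .
$$
Where $\omega=1$, we have $\nabla\omega=0$ almost everywhere. Where $\omega<1$, we have $\nabla\omega=(\nabla b+\omega\nabla s)/(1-s)$. There $1-b^2\le2(1+b)\le2(1-s)$, and $1-s_0^2\le2(1-s)$ holds always. As $|\rho^\top|=r\sqrt{1-s_0^2}$, \eqref{db} and \eqref{ds} give
$$
|\la\nabla\omega,\rho^\top\ra|\le2L+2\|h\|+4/R\le2\|h\|+4 .
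$$
Inserting these bounds into \eqref{Jsqrt}, we obtain
$$
J\le J^*:=-|h|^2-b\la h,P\ra+\omega\big(\tr_\Gamma P-s\tr h\big)+\tfrac12\|h\|^2+5\|h\|+6 .
$$
Clearly $J^*\le C-|h|^2/4$.

{\it Step 2. Vertical data.} Let $\alpha=A/m\ge1$ and $\bar p=\tr_\Gamma P/m\in[-1,1]$. Let $x$ be the norm of the trace-free part of the $m\times m$ matrix $h+bP/2$. Then
$$
-|h|^2-b\la h,P\ra\le-m\Big(\alpha+\frac{b\bar p}2\Big)^2-x^2+\frac{mb^2}4,\qquad \|h\|\le x+\alpha+1 .
$$
Since $\omega(1-s)\le1+b$ and $\omega\ge(1+b)/2$,
$$
\omega(\bar p-\alpha s)=\alpha\omega(1-s)-\omega(\alpha-\bar p)\le\tfrac12(1+b)(\alpha+\bar p).
$$
Maximizing over $x$, we find
\begin{equation}\label{Jstar}
J^*<-mQ(\alpha)+\alpha^2+12\alpha+30 ,
\end{equation}
where
$$
Q(\alpha):=\alpha^2+\alpha b\bar p-\tfrac14b^2(1-\bar p^2)-\tfrac12(1+b)(\alpha+\bar p).
$$
Note that $Q(\alpha)-Q(\alpha_0)=(\alpha-\alpha_0)\big(\alpha+\alpha_0+b\bar p-\frac12(1+b)\big)$.

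If $b\le1/2$, then
$$
Q(1)=(1-\bar p)\Big(\frac{1-b}2-\frac{b^2(1+\bar p)}4\Big)\ge0,
$$
and so $Q(\alpha)\ge(\alpha-1)(\alpha-\frac14)$ for $\alpha\ge1$. For general $b\in[-1,1]$, the quantity $Q(5/4)$ is concave in $b$. It is nonnegative at $b=-1$ by what we have just shown, and it equals $\frac14(\bar p+\frac12)^2$ at $b=1$. So $Q(5/4)\ge0$, and $Q(\alpha)\ge(\alpha-\frac54)(\alpha-\frac34)$ for $\alpha\ge5/4$.

In both cases $Q(\alpha)\ge(\alpha-\alpha_0)(\alpha-\alpha_1)$, where $(\alpha_0,\alpha_1)$ is $(1,\frac14)$ or $(\frac54,\frac34)$. By hypothesis $m(\alpha-\alpha_0)\ge100$. If $\alpha\le20$, then
$$
mQ(\alpha)\ge100(\alpha-\alpha_1)>\alpha^2+12\alpha+30 ,
$$
as one checks at the end points of $[\alpha_0,20]$. If $\alpha\ge20$, then $m\ge2$ gives
$$
mQ(\alpha)\ge2(\alpha-\tfrac54)(\alpha-\tfrac34)>\alpha^2+12\alpha+30 .
$$
Thus $J^*<0$ by \eqref{Jstar}. So (H3) holds, and Lemmas \ref{lem:exist} and \ref{lem:equiv} apply.
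\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}\,{\rm(iv)}]
Let $\kappa_0>0$ be the least principal curvature of $\partial\Omega$, and let $\ell$ be the diameter of $\Omega$. Assume $0\in\Omega$, and let $x$ be the horizontal position vector. Take
$$
\Xi=-\varepsilon x^\top,\qquad \varepsilon=\min\Big\{\frac{\kappa_0}{4\ell},\frac1{2\ell^2}\Big\}.
$$
Since $\II(\tau,\tau)\ge\kappa_0(1-\varphi^2/\sin^2\theta)$, (H2) holds as soon as $\sin\theta\ge1/2$ and $L\le\kappa_0/2$. Moreover
$$
\dv\Xi=-\varepsilon\big(n-1+\varphi^2-\la x,N\ra\tr h\big)\le-\varepsilon(n-1)+\varepsilon\ell\sqrt n\,|h|\le\frac{|h|^2}2-\frac\varepsilon2 .
$$
The other terms of \eqref{Jsqrt} sum to at most $-|h|^2+o(1)(1+|h|^2)$ as $\|\cos\theta\|_{C^1(\partial\Omega)}\to0$, uniformly in $A$ and $q$. Hence $J\le-(|h|^2+\varepsilon)/4$ when this norm is small. This gives (H3), and Lemmas \ref{lem:exist} and \ref{lem:equiv} complete the proof of Theorem \ref{thm:est}.
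\end{proof}

\begin{thebibliography}{99}

\bibitem{ACC} F. Alter, V. Caselles and A. Chambolle, {\it A characterization of convex calibrable sets in $\R^N$}, Math. Ann. {\bf 332} (2005), 329--366.

\bibitem{AW} S. J. Altschuler and L. F. Wu, {\it Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle}, Calc. Var. Partial Differential Equations {\bf 2} (1994), 101--111.

\bibitem{CHHL} J.-B. Casteras, E. Heinonen, I. Holopainen and J. H. de Lira, {\it Non-parametric mean curvature flow with prescribed contact angle in Riemannian products}, arXiv:2007.03928.

\bibitem{Chen} J.-T. Chen, {\it On the existence of capillary free surfaces in the absence of gravity}, Pacific J. Math. {\bf 88} (1980), 323--361.

\bibitem{FCS} D. Fischer-Colbrie and R. Schoen, {\it The structure of complete stable minimal surfaces in $3$-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. {\bf 33} (1980), 199--211.

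\bibitem{GM} S. Gao and L. Ma, {\it Non-parametric mean curvature flow with extra force and contact angle}, arXiv:2612.41897.

\bibitem{GLX} Z. Gao, B. Lou and J. Xu, {\it Uniform gradient bounds and convergence of mean curvature flows in a cylinder}, arXiv:2210.16475.

\bibitem{GMWW} Z. Gao, X. Ma, P. Wang and L. Weng, {\it Nonparametric mean curvature flow with nearly vertical contact angle condition}, J. Math. Study {\bf 54} (2021), 28--55.

\bibitem{Guan} B. Guan, {\it Mean curvature motion of nonparametric hypersurfaces with contact angle condition}, in: Elliptic and Parabolic Methods in Geometry, A K Peters, 1996, 47--56.

\bibitem{Hui} G. Huisken, {\it Nonparametric mean curvature evolution with boundary conditions}, J. Differential Equations {\bf 77} (1989), 369--378.

\bibitem{Jang} J. Jang, {\it Capillary-type boundary value problems of mean curvature flows with force and transport terms on a bounded domain}, Calc. Var. Partial Differential Equations {\bf 62} (2023); arXiv:2112.02715.

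\bibitem{JKMT} J. Jang, D. Kwon, H. Mitake and H. V. Tran, {\it Level-set forced mean curvature flow with the Neumann boundary condition}, arXiv:2108.01244.

\bibitem{Kor} N. J. Korevaar, {\it Maximum principle gradient estimates for the capillary problem}, Comm. Partial Differential Equations {\bf 13} (1988), 1--31.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, {\it Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{Lie} G. M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{RS} A. Ros and R. Souam, {\it On stability of capillary surfaces in a ball}, Pacific J. Math. {\bf 178} (1997), 345--361.

\bibitem{Sar} G. Saracco, {\it Geometric criteria for the existence of capillary surfaces in tubes}, Expo. Math. {\bf 42} (2024), 125547.

\bibitem{WX} G. Wang and C. Xia, {\it Uniqueness of stable capillary hypersurfaces in a ball}, Math. Ann. {\bf 374} (2019), 1845--1882.

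\end{thebibliography}

\end{document}
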